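\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Tors}{\operatorname{Tors}}

\begin{document}

\title[Godeaux surfaces with an automorphism of order three]
{Numerical Godeaux surfaces with an automorphism of order three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palmieri's theorem that numerical Godeaux surfaces have no automorphisms of order three is false. We give an explicit counterexample with torsion $\ZZ/3\ZZ$ and a second, simply connected one. For the three remaining torsion groups the statement is true, and we give a short proof.
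\end{abstract}

\maketitle

\section{Introduction}

A complex surface of general type has finitely many automorphisms, and one would like to know which groups appear for given invariants. We consider this question for the smallest invariants and the group of order three.

\begin{definition}
A smooth minimal complex projective surface $S$ of general type is called a {\bf numerical Godeaux surface} if $K_S^2=1$ and $p_g(S)=q(S)=0$.
\end{definition}

By work of Miyaoka \cite{M} and Reid \cite{R}, the torsion subgroup $\Tors(S)$ of $\operatorname{Pic}(S)$ is cyclic of order at most 5. Involutions of these surfaces were studied by Keum and Lee \cite{KL} and classified by Calabri, Ciliberto and Mendes Lopes \cite{CCM}. The main theorem of Palmieri's paper \cite{Pa} states that automorphisms of order three do not exist.

That theorem cannot be given a simpler proof, because it is false. Put $\omega=e^{2\pi i/3}$.

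\begin{theorem}\label{t.ex}
Let $T_0\subset\mathbb A^4$ be the surface
\[
xyz=x^2+y^2+z^2+1,\qquad w^3=xy+yz+zx,
\]
with the commuting automorphisms
\[
\rho(x,y,z,w)=(y,z,x,\omega w),\qquad \sigma(x,y,z,w)=(x,y,z,\omega w).
\]
The minimal model of $T_0/\langle\rho\rangle$ is a numerical Godeaux surface with torsion group $\ZZ/3\ZZ$, and $\sigma$ induces on it an automorphism of order 3.
\end{theorem}

We also determine the torsion groups for which the statement of \cite{Pa} holds.

\begin{theorem}\label{t.main}
If a numerical Godeaux surface $S$ has an automorphism $\sigma$ of order 3, then $S/\langle\sigma\rangle$ is rational and $\Tors(S)$ is $0$ or $\ZZ/3\ZZ$. Both groups occur, the first one on a simply connected surface.
\end{theorem}

For torsion $\ZZ/4\ZZ$ and $\ZZ/5\ZZ$, the absence of automorphisms of order three also follows from Maggiolo's work \cite{Ma} with Reid's equations. That paper further reports that surfaces with torsion $\ZZ/3\ZZ$ have no non-trivial automorphisms, which is incompatible with theorem \ref{t.ex}.

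In section \ref{s.pre} we recover Palmieri's division into three cases from the holomorphic Lefschetz formula (compare \cite[\S 2.1]{Ch} for this use of fixed point formulas). Each case then has its own section. Section \ref{s.i} proves theorem \ref{t.ex}, which realizes the first case. It needs only a cyclic cover of a blown-up cubic surface and can be read by itself. Section \ref{s.ii} excludes the second case, using the canonical embedding of bicanonical curves as in Catanese and Pignatelli \cite{CP}. Section \ref{s.iii} realizes the third case with the smoothing method of Lee and Park \cite{LP}. The idea of deforming a quotient in order to keep an automorphism was used for involutions by Park, Shin and Urz\'ua \cite{PSU}. Remarks \ref{r.1} and \ref{r.2} point out two faulty steps in \cite{Pa}.

\subsection*{Notation}
We write $\equiv$ for linear and $\sim$ for numerical equivalence. A $(-n)$-curve is a smooth rational curve with self-intersection $-n$. Automorphisms act on cohomology by pull-back. Results of \cite{Pa} are numbered as in the arXiv version.

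\section{Preliminary results}\label{s.pre}

Let $S$ be a numerical Godeaux surface and $\bar S$ its canonical model. We have $b_2(S)=9$, $h^0(2K_S)=2$ and $h^0(3K_S)=4$, and $2K_S$, $3K_S$ have no higher cohomology. We use the following classical facts from \cite{M,R}, which are also collected in \cite[\S 1]{SS}:
\begin{enumerate}
\item[(G1)] the tricanonical map is birational onto its image;
\item[(G2)] the general member of $|2K_{\bar S}|$ is reduced and irreducible;
\item[(G3)] $\Tors(S)$ is cyclic of order at most 5.
\end{enumerate}

Let $\sigma$ be an automorphism of $S$ of order 3. Its fixed locus is the disjoint union of a finite set and a smooth curve $R_0$, possibly empty or disconnected. We sort the fixed points by the value of $\det d\sigma$. Those with determinant 1 are isolated, and as in \cite{Pa} we call their number $h_2$. For $j=1,2$, those with determinant $\omega^j$ consist of a curve $R_j$ and of $a_j$ isolated points, at which $d\sigma=\omega^{2j}\,\mathrm{id}$. Thus $R_0=R_1+R_2$. Put $k_j=R_jK_S\ge0$ and
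\[
t_m=\sum_i(-1)^i\operatorname{tr}\bigl(\sigma^*\,|\,H^i(S,mK_S)\bigr).
\]
Since $p_g=q=0$ we have $t_0=t_1=1$.

In the holomorphic Lefschetz formula \cite[Theorem 4.6]{AS} for $t_m$, an isolated fixed point and a fixed curve $R$ with normal eigenvalue $\lambda$ contribute respectively
\[
\frac{(\det d\sigma)^m}{\det(1-d\sigma)}\qquad\text{and}\qquad
\lambda^m\left(\frac{\chi(\OO_R)+mRK_S}{1-\lambda}-\frac{\lambda R^2}{(1-\lambda)^2}\right).
\]
For $\lambda=\omega,\omega^2$ we have $(1-\lambda)(1-\lambda^2)=3$ and $(1-\lambda)^2=-3\lambda$. Hence
\begin{equation}\label{e.lef}
3t_m=h_2+\sum_{j=1}^2\omega^{jm}\Bigl(\bigl(\chi(\OO_{R_j})+mk_j\bigr)(1-\omega^{2j})+R_j^2-a_j\omega^j\Bigr).
\end{equation}

\begin{prop}[cf. {\cite[\S 2]{Pa}}]\label{p.cases}
One of the following holds:
\begin{enumerate}
\item[(i)] $R_0K_S=1$ and $h_2=3$;
\item[(ii)] $R_0K_S=0$, $h_2=4$, and $\sigma$ acts trivially on $H^0(2K_S)$;
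\item[(iii)] $R_0K_S=0$, $h_2=1$, and $\sigma$ has eigenvalues $\omega,\omega^2$ on $H^0(2K_S)$.
\end{enumerate}
In cases (ii) and (iii) the eigenvalues on $H^0(3K_S)$ are $1,1,\omega,\omega^2$.
\end{prop}

\begin{proof}
Computing $t_3-t_0$ and $t_0+t_1+t_2$ from \eqref{e.lef} gives
\[
t_3=1+k_1(1-\omega^2)+k_2(1-\omega),\qquad t_2=h_2-2+k_1\omega^2+k_2\omega.
\]
So $1,\omega,\omega^2$ have multiplicities $2+k_1+k_2$, $1-k_2$, $1-k_1$ on the four-dimensional space $H^0(3K_S)$. In particular $k_j\le1$. By (G1) the action on this space is not trivial, so $k_1+k_2\le1$. Now $t_2$ is a sum of two cube roots of unity. If $k_1+k_2=1$ this forces $h_2=3$. If $k_1=k_2=0$ then $t_2$ is real, so it is $1+1$ or $\omega+\omega^2$, and $h_2$ is 4 or 1 accordingly.
\end{proof}

\begin{prop}\label{p.rat}
In cases (i) and (iii) the quotient $\Sigma=S/\langle\sigma\rangle$ is rational, and $\Tors(S)$ is $0$ or $\ZZ/3\ZZ$.
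\end{prop}

\begin{proof}
Let $Y$ be a resolution of $\Sigma$. A non-zero section of $2K_Y$ would pull back to an invariant section of $2K_S$ vanishing on $4R_0$. In case (i) this is impossible because $K_S(2K_S-4R_0)=-2$. In case (iii) there are no invariant sections. Hence $P_2(Y)=q(Y)=0$, and $Y$ is rational by Castelnuovo's criterion.

Since $Y\to\Sigma$ has connected fibres, $\Sigma$ is simply connected. For a prime $p\ne3$ the transfer gives
\[
H^1(S,\ZZ/p\ZZ)^\sigma=H^1(\Sigma,\ZZ/p\ZZ)=0.
\]
The group $H^1(S,\ZZ/p\ZZ)$ is the $p$-torsion of $\operatorname{Pic}(S)$. By (G3) it has no automorphism of order 3, so $\sigma$ acts trivially on it. It is therefore zero.
\end{proof}

\section{Case (i): an explicit counterexample}\label{s.i}

Let $V\subset\PP^3$ be the cubic surface
\[
xyz=t(x^2+y^2+z^2+t^2).
\]
The plane $t=0$ cuts on $V$ a triangle of lines $L=L_1+L_2+L_3$. Let $B$ be the curve cut on $V$ by the quadric $xy+yz+zx=0$.

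\begin{lemma}\label{l.smooth}
$V$ and $B$ are smooth and irreducible. The curve $B$ meets $L$ exactly at its three vertices, and these are ordinary triple points of $B+L$.
\end{lemma}

\begin{proof}
It is clear that $B\cap L$ consists of the vertices, and that $V$ is smooth at the smooth points of its plane section $L$. Near the vertex $(1:0:0:0)$ set $x=1$. Then $V$ is smooth with local coordinates $y,z$, the curve $L$ is $yz=0$, and $B$ is $y+z+yz=0$. By symmetry this settles all points with $t=0$.

Now set $t=1$, $\phi=xyz-x^2-y^2-z^2-1$ and $\psi=xy+yz+zx$. If $d\phi=0$ then $xyz=2x^2=2y^2=2z^2$. It follows that $x^6=4x^4$ and $\phi=-x^2-1\ne0$. So $V$ is smooth.

The form $d\psi$ vanishes only at the origin, which is not on $V$. At a singular point of $B$ we may thus write $d\phi=(\nu+2)\,d\psi$, that is,
\begin{equation}\label{e.jac}
yz-2x=(\nu+2)(y+z)
\end{equation}
and the equations obtained by permuting $x,y,z$. Subtracting them in pairs gives
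\[
(y-x)(z-\nu)=(z-x)(y-\nu)=0.
\]
The coordinates are not all equal, since $\psi=0$ and the point is not the origin. By symmetry we may assume that $x$ differs from both $y$ and $z$. Then $y=z=\nu$, equation \eqref{e.jac} gives $2x=-\nu^2-4\nu$, and $0=\psi=-\nu^2(\nu+3)$. The point is therefore $(0,0,0)$ or $(3/2,-3,-3)$, where $\phi=-1$ and $\phi=-31/4$. So $B$ is smooth.

Both $V$ and $B$ are complete intersections, hence connected and irreducible.
\end{proof}

\begin{proof}[Proof of theorem \ref{t.ex}]
\emph{The triple cover.} Let $V'\to V$ be the blow-up of the three vertices. Write $E$ for the sum of the exceptional curves, $H$ for the pull-back of a plane section, and $B'$, $L'=\sum L'_i$ for the strict transforms. By lemma \ref{l.smooth} the four curves $B',L'_i$ are smooth and disjoint, and
\[
B'\equiv2H-E,\qquad L'\equiv H-2E,\qquad {B'}^2=9,\qquad {L'_i}^2=-3.
\]
Since $K_{V'}\equiv-H+E$, we have $B'+L'\equiv-3K_{V'}$. Let $\pi:T\to V'$ be the simple cyclic triple cover defined by this relation (see \cite[I.17]{BHPV}). It is a smooth connected surface, and its part over $t\ne0$ is $T_0$. Write $\pi^*B'=3\Gamma$ and $\pi^*L'_i=3\Lambda_i$. Then $\Gamma^2=3$, the $\Lambda_i$ are $(-1)$-curves, and
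\begin{gather*}
K_T\equiv\pi^*(K_{V'}-2K_{V'})\equiv\Gamma+\Lambda_1+\Lambda_2+\Lambda_3,\\
\pi_*\OO_T=\OO_{V'}\oplus\OO_{V'}(K_{V'})\oplus\OO_{V'}(2K_{V'}).
\end{gather*}
Exactly one plane contains the three vertices, so $h^0(-K_{V'})=1$. As $V'$ is rational and $K_{V'}^2=0$, Riemann--Roch gives $h^1(-K_{V'})=0$. By Serre duality we get $q(T)=0$ and $p_g(T)=2$.

Let $\widetilde S$ be obtained from $T$ by contracting the $\Lambda_i$. Its canonical class is represented by the irreducible curve $\Gamma$, and $\Gamma^2=3$. So $\widetilde S$ is minimal of general type, with $K^2=3$, $\chi=3$ and $q=0$.

\emph{The free quotient.} The cyclic permutation $\gamma$ of $x,y,z$ acts on $V'$. Since $T$ is the normalization of $V'$ in the function field of $T_0$, the group $\langle\rho,\sigma\rangle\cong(\ZZ/3\ZZ)^2$ acts on $T$, with $\rho$ covering $\gamma$. The fixed locus of $\gamma$ in $\PP^3$ consists of the line $x=y=z$ and the points $(1:\omega:\omega^2:0)$, $(1:\omega^2:\omega:0)$. The fixed points with $t=0$ have $xyz\ne0$, so they are not on $V$. A fixed point of $\rho$ must therefore lie in $T_0$ and satisfy $x=y=z$ and $w=0$. But then $3x^2=w^3=0$, and the origin is not on $T_0$.

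Thus $\rho$ acts freely on $T$. It permutes the $\Lambda_i$ cyclically, so it also acts freely on $\widetilde S$. The quotient $S=\widetilde S/\langle\rho\rangle$ is a smooth minimal surface of general type with $K_S^2=1$, $\chi(\OO_S)=1$ and $q(S)=0$, that is, a numerical Godeaux surface. The \'etale cover $\widetilde S\to S$ and (G3) give $\Tors(S)=\ZZ/3\ZZ$. Finally $\sigma$ commutes with $\rho$ and is not a power of $\rho$, so it descends to an automorphism of $S$ of order 3.
\end{proof}

\begin{remark}\label{r.1}
Here $R_0=\Gamma/\langle\rho\rangle$ is irreducible with $R_0K_S=R_0^2=1$, so we are in case (i). In \cite{Pa} these invariants are ruled out by the inequality $18\le\delta\le16+n$ of Lemma 5.9, since Lemma 5.4 and Corollary 5.7 there give $n=0$. The number $\delta$ is the total contribution of the singular fibres of a pencil to the Euler number. The lower bound is obtained by counting 3 for each of six disjoint $(-3)$-curves. However, these curves lie in pairs in the same fibres, and such contributions cannot be added: a fibre of type $I_3$ blown up at a node contains two disjoint $(-3)$-curves and has Euler number 4.
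\end{remark}

\section{Case (ii): non-existence}\label{s.ii}

\begin{lemma}\label{l.node}
In case (ii), after possibly replacing $\sigma$ by $\sigma^2$, the curve $R_1$ is a single $(-2)$-curve which meets no other $(-2)$-curve.
\end{lemma}

\begin{proof}
Since $k_j=0$, the curve $R_j$ is a disjoint union of, say, $\ell_j$ $(-2)$-curves. For $m=0$ formula \eqref{e.lef} becomes
\[
3=4+(\ell_1-a_1)\omega+(\ell_2-a_2)\omega^2,
\]
so $\ell_j=a_j+1$. The fixed locus then has Euler number $8+3(a_1+a_2)$. By the topological Lefschetz formula this is at most $2+b_2(S)=11$. We may therefore assume $a_1=0$ and $\ell_1=1$. Then the $(-2)$-curve $R_1$ contains all the fixed points with determinant $\omega$.

Suppose that another $(-2)$-curve $\Theta$ meets $R_1$. The $(-2)$-curves of $S$ form ADE configurations, so $\Theta R_1=1$ and no third $(-2)$-curve passes through $\Theta\cap R_1$. Hence $\sigma(\Theta)=\Theta$, and $\sigma$ has a fixed point on $\Theta\setminus R_1$. As $K_S|_\Theta$ is trivial, $\det d\sigma$ has the same value $\omega$ at all fixed points on $\Theta$. This is a contradiction.
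\end{proof}

\begin{theorem}\label{t.ii}
No automorphism belongs to case (ii).
\end{theorem}

\begin{proof}
Otherwise, by lemma \ref{l.node}, $R_1$ is contracted to an ordinary double point $p\in\bar S$. Let $\mathfrak m$ be its ideal. The space $\mathfrak m/\mathfrak m^2=H^0(\OO_{R_1}(-R_1))$ has dimension 3, and $\sigma$ acts on it as the scalar $\omega$. Consider the equivariant map
\[
r:H^0(3K_{\bar S})\longrightarrow\OO_{\bar S}(3K_{\bar S})\otimes\OO_{\bar S}/\mathfrak m^2.
\]
The eigenvalues of $\sigma$ are $1,1,\omega,\omega^2$ on the source and $1,\omega,\omega,\omega$ on the target. So $r$ has rank at most 2.

All bicanonical sections are invariant, while $\sigma$ acts as $\omega^2$ on the fibre of $2K_{\bar S}$ at $p$. Hence a general $C\in|2K_{\bar S}|$ passes through $p$. Being a Cartier divisor, it has embedding dimension at least 2 there. By (G2) it is an integral Gorenstein curve, of arithmetic genus 4. Since $p_g=q=0$, restriction gives $H^0(3K_{\bar S})\cong H^0(K_C)$. By (G1) the canonical map of $C$ is then birational, so $C$ is not a double cover of $\PP^1$. On such a curve $K_C$ is very ample \cite[Theorem 3.6]{CFHR}. Therefore $H^0(3K_{\bar S})$ surjects onto $\OO_C(K_C)/\mathfrak m^2\OO_C(K_C)$, which has dimension at least 3. This surjection factors through $r$, a contradiction.
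\end{proof}

\section{Case (iii): a simply connected counterexample}\label{s.iii}

We construct a singular rational surface with an automorphism of order 3 and smooth it equivariantly. We need three facts from \cite[\S 2]{LP} (for the last one see also \cite[Proposition 6.4]{W}). In them $X$ is a normal projective surface with quotient singularities.
\begin{enumerate}
\item[(D1)] Let $D$ be a simple normal crossing divisor on a smooth projective surface. Then $h^2(T(-\log D))$ is unchanged when a point of $D$ is blown up and $D$ is replaced by its reduced total transform.
\item[(D2)] Let $D$ be the reduced exceptional divisor on the minimal resolution $\widetilde X$ of $X$. If $H^2(T_{\widetilde X}(-\log D))=0$ then $H^2(T_X)=0$.
\item[(D3)] If $H^2(T_X)=0$, any given deformations of the singular points of $X$ are induced by a deformation of $X$.
\end{enumerate}
The number in (D1) is also unchanged when a $(-1)$-curve $\Theta$ is added to $D$, provided $D+\Theta$ has simple normal crossings. Indeed the quotient of $T(-\log D)$ by $T(-\log(D+\Theta))$ is $\OO_{\PP^1}(-1)$.

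\subsection{The singular surface}
Let $\sigma$ act on $\PP^2$ by $(x,y)\mapsto(\omega x,\omega^2y)$ in affine coordinates. Let $A$, $B$, $C$ be the sums of the three lines in the orbits of
\[
x=1,\qquad y=1,\qquad 2y=x+1
\]
respectively. The lines of $A$ meet at a point at infinity, and so do those of $B$. The other singular points of $A+B+C$ form six orbits of three points:
\[
\begin{array}{c|cccccc}
\text{orbit of}&(1,1)&(1,-\frac12)&(1,\omega)&(1,\omega^2)&(2\omega-1,\omega)&(2\omega^2-1,\omega^2)\\
\hline
\text{lines}&A,B,C&A,C,C&A,B&A,B&B,C&B,C
\end{array}
\]
The invariant $xy$ distinguishes these orbits. The list is complete, because 8 triple points and 12 double points account for all 36 pairs of lines.

Let $Z$ be the blow-up of the eight triple points. Strict transforms will keep their names. On $Z$ the divisor $A+B+C\equiv-3K_Z$ has simple normal crossings, $A+C$ consists of six disjoint $(-2)$-curves, and $B$ consists of three disjoint $(-1)$-curves. Define $\widetilde X\to Z$ as follows.
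\begin{enumerate}
\item Blow up the orbit of $(1,\omega)$, with exceptional divisor $E$.
\item Blow up the orbit of $(2\omega-1,\omega)$, with exceptional divisor $F$, and then the three points of $F\cap C$, with exceptional divisor $F'$.
\item Blow up the orbit of $(2\omega^2-1,\omega^2)$, with exceptional divisor $G$, and then the three points of $G\cap B$, with exceptional divisor $G'$.
\end{enumerate}
Each letter denotes three disjoint curves permuted cyclically by $\sigma$. On $\widetilde X$ the divisor $D=A+B+F+C+G$ is a disjoint union of six chains, three of each of the types
\[
\underset{A}{\overset{-3}{\circ}}-\underset{B}{\overset{-5}{\circ}}-\underset{F}{\overset{-2}{\circ}}
\qquad\text{and}\qquad
\underset{C}{\overset{-5}{\circ}}-\underset{G}{\overset{-2}{\circ}}\,.
\]
The components of $E$, $F'$, $G'$ are $(-1)$-curves meeting $D$ twice. They join respectively $A$ to $B$, $F$ to $C$, and $G$ to $B$.

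Let $f:\widetilde X\to X$ be the contraction of $D$. The surface $X$ is projective by Artin's criterion, and its singularities are of types $\frac1{25}(1,9)$ and $\frac19(1,2)$. Both have the form $\frac1{n^2}(1,na-1)$ with $a$ prime to $n$, so they admit $\mathbb Q$-Gorenstein smoothings \cite[\S 3]{KSB}.

The automorphism $\sigma$ acts on $X$ and fixes no singular point. It has exactly five fixed points: the origin, and two on each of the exceptional curves over the two triple points at infinity.

\begin{lemma}\label{l.X}
$K_X$ is nef, $K_X^2=1$ and $H^2(T_X)=0$.
\end{lemma}

\begin{proof}
The relation $A+B+C\equiv-3K_Z$ and adjunction on the components of $D$ give
\begin{align*}
K_{\widetilde X}&\sim-\tfrac13(A+B+C)+\tfrac13(E+F+G)+F'+G',\\
f^*K_X&\sim K_{\widetilde X}+\tfrac35A+\tfrac45B+\tfrac25F+\tfrac23C+\tfrac13G.
\end{align*}
Hence
\[
15f^*K_X\sim4A+7B+5C+5E+11F+10G+15F'+15G'.
\]
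This effective divisor has degree 0 on the components of $D$, and degrees $6$, $1$, $2$ on those of $E$, $F'$, $G'$. So it is nef, and its square is $3(5\cdot6+15\cdot1+15\cdot2)=15^2$.

On $Z$, the space $H^2(T_Z(-\log(A+C)))$ is dual to $H^0(\Omega^1_Z(\log(A+C))\otimes K_Z)$. There is a cubic through any eight points, so $-K_Z$ is effective and the latter space embeds in $H^0(\Omega^1_Z(\log(A+C)))$. This is zero by the residue sequence, because $q(Z)=0$ and disjoint $(-2)$-curves have linearly independent classes. Now add the $(-1)$-curves of $B$, pass to $\widetilde X$ using (D1), and remove the $(-1)$-curves of $E+F'+G'$. We obtain $H^2(T_{\widetilde X}(-\log D))=0$, and (D2) applies.
\end{proof}

\subsection{The smoothing}

\begin{theorem}\label{t.iii}
There is a simply connected numerical Godeaux surface with an automorphism of order 3 which has exactly five fixed points.
\end{theorem}

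\begin{proof}
\emph{The family.} Let $W=X/\langle\sigma\rangle$. The map $X\to W$ is \'etale outside the five fixed points, so $H^2(T_W)=H^2(T_X)^\sigma=0$. The singular points of $W$ are the five branch points and two points $w_1,w_2$ of types $\frac1{25}(1,9)$ and $\frac19(1,2)$. By (D3) there is a deformation $\mathcal W\to\Delta$ of $W$ over a disc which is trivial near the branch points and is a $\mathbb Q$-Gorenstein smoothing at $w_1$ and $w_2$.

Choose Milnor neighbourhoods $N_1,N_2\subset\mathcal W$ of $w_1,w_2$. After shrinking $\Delta$, their complement is topologically a product over $\Delta$, compatibly with the holomorphic trivializations near the branch points. The cover $X\to W$ extends to this complement as a product. It is trivial over the boundaries of the $N_i$, since $X\to W$ is trivial near $w_i$. We complete it by gluing in three copies of each $N_i$.

The result is a cyclic triple cover $\mathcal X\to\mathcal W$. Near its branch locus it is the product of $X\to W$ with $\Delta$, and elsewhere it is unramified, so $\mathcal X$ inherits a complex structure. Thus $\mathcal X\to\Delta$ is a $\mathbb Q$-Gorenstein smoothing of $X$, and $\sigma$ acts on every fibre with five fixed points. Let $S$ be a smooth fibre close to $X$.

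\emph{The invariants.} By lemma \ref{l.X}, the basepoint-free theorem \cite[Theorem 3.3]{KM} and Kawamata--Viehweg vanishing, some positive multiple $mK_X$ is a globally generated line bundle with $H^1=0$. Its sections extend to the nearby fibres, so $mK_S$ is globally generated. Also $K_S^2=K_X^2=1$, so $S$ is minimal of general type. Since $X$ is rational with rational singularities, semicontinuity gives $p_g(S)=q(S)=0$.

\emph{The fundamental group.} We argue as in \cite[\S 3]{LP}. Since $\widetilde X$ is simply connected, the fundamental group of $U=\widetilde X\setminus D$ is normally generated by the images of the local fundamental groups of the six singular points. These groups are cyclic of order 25 or 9, generated by a loop around either end curve of the chain. Each component of $F'$ meets $U$ in an annulus which joins two such generators, one of each type. Their images in $\pi_1(U)$ are conjugate up to inversion and have coprime orders, so both are trivial. Every chain meets $F'$, hence $\pi_1(U)=1$.

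Finally $S$ is obtained from a deformation retract of $U$ by gluing in the six Milnor fibres. The fundamental group of each of these is a quotient of that of its boundary. Van Kampen's theorem gives $\pi_1(S)=1$.
\end{proof}

\begin{remark}\label{r.2}
This automorphism fixes no curve, so it belongs to case (iii). The treatment of that case in \cite{Pa} also relies on the addition of Euler numbers discussed in remark \ref{r.1}. Moreover, the proof of Theorem 10.11 there computes the self-intersection of a plane curve of degree $d$ without subtracting the term $(d-6)^2$ for its point of multiplicity $d-6$. When that term is restored, the equation used to conclude $d=6$ holds for every $d$.
\end{remark}

The first assertion of theorem \ref{t.main} follows from propositions \ref{p.cases} and \ref{p.rat} and theorem \ref{t.ii}. The second follows from theorems \ref{t.ex} and \ref{t.iii}.

\begin{thebibliography}{CFHR}

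\bibitem[AS]{AS} M. F. Atiyah, I. M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[CCM]{CCM} A. Calabri, C. Ciliberto, M. Mendes Lopes, \emph{Numerical Godeaux surfaces with an involution}, Trans. Amer. Math. Soc. 359 (2007), 1605--1632.

\bibitem[CFHR]{CFHR} F. Catanese, M. Franciosi, K. Hulek, M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999), 185--220.

\bibitem[CP]{CP} F. Catanese, R. Pignatelli, \emph{On simply connected Godeaux surfaces}, in: Complex analysis and algebraic geometry, de Gruyter, 2000, 117--153.

\bibitem[Ch]{Ch} Y. Chen, \emph{Notes on automorphisms of surfaces of general type with $p_g=0$ and $K^2=7$}, arXiv:1408.2254.

\bibitem[KL]{KL} J. Keum, Y. Lee, \emph{Fixed locus of an involution acting on a Godeaux surface}, Math. Proc. Cambridge Philos. Soc. 129 (2000), 205--216.

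\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KSB]{KSB} J. Koll\'ar, N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988), 299--338.

\bibitem[LP]{LP} Y. Lee, J. Park, \emph{A simply connected surface of general type with $p_g=0$ and $K^2=2$}, Invent. Math. 170 (2007), 483--505.

\bibitem[Ma]{Ma} S. Maggiolo, \emph{Automorphisms of numerical Godeaux surfaces with torsion of order 3, 4, or 5}, arXiv:1002.3494.

\bibitem[M]{M} Y. Miyaoka, \emph{Tricanonical maps of numerical Godeaux surfaces}, Invent. Math. 34 (1976), 99--111.

\bibitem[Pa]{Pa} E. Palmieri, \emph{Automorphisms of order three on numerical Godeaux surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 483--543; arXiv:0710.5080.

\bibitem[PSU]{PSU} H. Park, D. Shin, G. Urz\'ua, \emph{A simply connected numerical Campedelli surface with an involution}, Math. Ann. 357 (2013), 31--49.

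\bibitem[R]{R} M. Reid, \emph{Surfaces with $p_g=0$, $K^2=1$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 25 (1978), 75--92.

\bibitem[SS]{SS} F.-O. Schreyer, I. Stenger, \emph{An 8-dimensional family of simply connected Godeaux surfaces}, arXiv:2009.05357.

\bibitem[W]{W} J. Wahl, \emph{Smoothings of normal surface singularities}, Topology 20 (1981), 219--246.

\end{thebibliography}

\end{document}
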